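# Kähler Poisson Differential Algebras and Minuscule Heaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the Kähler Poisson differential algebras whose holomorphic sectional curvature at a zero of the torsion is positive, negative or identically zero. No symmetry and no Yang–Baxter equation is assumed. The positive ones are labelled by dominant minuscule heaps, which include the $d$-complete posets, together with explicit continuous parameters. Their metrics are those of cominuscule Schubert cells in Kac–Moody flag varieties, where certain entries of the Cartan matrix may be real. The negative ones have the same labels and give complete metrics on bounded domains. The lowest dimensions are written out.

## 1 Introduction

Chu and Ho [1] found that in one complex dimension a Poisson bracket on differential forms selects the metric of the plane, the sphere or the disk. They asked what happens in higher dimensions. We answer this for the algebras of [1] with a canonical Kähler form, when the curvature has one of the three signs that occur in dimension one.

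The question has a second reading. In the coordinates of [1] it asks for the quadratic deformations of the canonical brackets of $n$ oscillators. The known ones include the classical limits of the twisted commutation relations [3,4], of their multiparameter version [5], and of the quantum bounded symmetric domains [6]. The corresponding Poisson pencils on Hermitian symmetric spaces were studied in [7,8]. There is also a structure theory for polynomial Poisson algebras that come with a torus action and a triangular ordering of the variables [9,10]. In our problem neither is given, and both turn out to follow from the Jacobi identity and positivity.

In Sec.2 we set up the problem and state the classification. Its labels are the heaps classified by Proctor [11] and Stembridge [12]. In Sec.3 we construct a solution on each cominuscule Schubert cell. In Sec.4 a volume estimate for the eigenvalues of the Poisson pencil shows that every solution of positive curvature is triangular. In Sec.5 we extract a Cartan matrix from a triangular solution and prove that the list is complete. Negative and zero curvature, and the lowest dimensions, are treated in Sec.6.

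## 2 Definition of Kähler Poisson Differential Algebras

Consider a complex Poisson differential algebra [1] with invertible Poisson tensor. Suppose that at some point, called the *centre*, the torsion vanishes and the Poisson tensor is definite of type $(1,1)$. This is the case $f^{AB}_C=g^{ab}=0$ of [1, Sec.5], in which there is a canonical central Kähler form.

Take canonical coordinates $z\in H=\mathbb C^n$ at the centre. After a linear change, and possibly a change of overall sign, $\{z_a,\bar z_b\}-\delta_{ab}$ is bilinear in $z,\bar z$, and $\{z_a,z_b\}$ is quadratic in $z$. The linear terms of the Jacobi identity for $z_a,z_b,\bar z_c$ express the second bracket through the first. One obtains the case $t=1$ of
$$
\begin{aligned}
\{z_a,\bar z_b\}&=t\,\delta_{ab}+r^{ad}_{cb}\,z_c\bar z_d,\\
\{z_a,z_b\}&=-\tfrac12(r^{ab}_{cd}-r^{ba}_{cd})\,z_cz_d,\\
\{\bar z_a,\bar z_b\}&=\tfrac12(r^{cd}_{ba}-r^{cd}_{ab})\,\bar z_c\bar z_d .
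\end{aligned}\tag{1}
$$
Repeated indices $a,b,c,d$ are summed. We regard $r$ as the operator $\epsilon_c\otimes\epsilon_d\mapsto r^{ab}_{cd}\,\epsilon_a\otimes\epsilon_b$, where $\epsilon_a$ is the orthonormal basis of $H$. It satisfies
$$r^*=r_{21},\qquad r(\Lambda^2H)\subset S^2H. \tag{2}$$

**Definition 1.** A *solution* is an operator $r$ satisfying (2) for which (1) obeys the Jacobi identity at $t=1$, and hence for all $t$. Solutions are *isomorphic* if they are related by a unitary map.

Every solution comes from a Poisson differential algebra of the above kind ([1, Secs.3–5]; see also [2, Theorem 2.4]). A classical Yang–Baxter equation is also stated in [1]. The Jacobi identity gives only its symmetrization, and we do not assume it.

The central one-forms $e_a$ of type $(1,0)$ are defined, at $t=1$, by
$$d\varphi=\bar e_a\{z_a,\varphi\}-e_a\{\bar z_a,\varphi\}. \tag{3}$$
The metric is $\sum|e_a|^2$. The $z_a$ are in general not holomorphic for this complex structure. The dual frame consists of Hamiltonian vector fields, so the Jacobi identity is equivalent to
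$$de_d=r^{cd}_{ba}\bar z_c\,e_a\wedge e_b-r^{ad}_{cb}z_c\,\bar e_a\wedge e_b. \tag{4}$$

By (2) this reads $de_d=\Gamma_{db}\wedge e_b$, with the skew-Hermitian matrix
$$\Gamma_{db}=r^{dc}_{ba}\bar z_c\,e_a-r^{ad}_{cb}z_c\,\bar e_a . \tag{5}$$
Thus $-\Gamma$ is the Levi-Civita connection. Its curvature at the centre is $(r^{ad}_{cb}+r^{da}_{bc})\,e_c\wedge\bar e_a$. The holomorphic sectional curvature there is a positive multiple of $Q(z)/|z|^4$, where
$$Q(z)=\langle r(z\otimes z),z\otimes z\rangle .$$
We write $Q>0$ if $Q(z)>0$ for all $z\ne0$.

**Definition 2.** A *cominuscule word* consists of the following data.

1. A real vector space with a basis $\alpha_i$, indexed by a finite set of *colours*, and a symmetric form with $(\alpha_i|\alpha_i)=2\nu_i>0$ and $(\alpha_i|\alpha_j)\le0$ for $i\neq j$. We put $a_{ij}=(\alpha_i|\alpha_j)/\nu_i$.
2. Integers $m_i\ge0$.
3. A sequence $i_1,\dots,i_n$ containing every colour, such that for each $k$
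$$a_{i_li_k}\in\mathbb Z\quad(l<k),\qquad m_{i_k}-\sum_{l<k}a_{i_li_k}=1. \tag{6}$$

Words are *equivalent* if they differ by renaming colours and by exchanges of adjacent orthogonal letters.

At the first occurrence of a colour $i$, (6) leaves two possibilities. Either $m_i=1$ and all earlier letters are orthogonal to $i$, or $m_i=0$ and exactly one earlier letter $j$ is not, with $a_{ji}=-1$. So the Dynkin diagram is a forest. If this $j$ never occurs again, $a_{ij}$ does not enter (6) and may be any negative real number. All other entries are integers.

When the free entries are negative integers, (6) is Peterson's condition that $s_{i_n}\cdots s_{i_1}$ be minuscule for a dominant coweight. The equivalence classes are therefore the dominant minuscule heaps listed in [12], with these entries made continuous. If all $\nu_i$ are equal, they are the $d$-complete posets of [11].

**Theorem.**

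(a) *Each cominuscule word, together with a real skew form $\varpi$ on the span of the $\alpha_i$, defines a solution with $Q>0$. Its metric is the Schubert cell metric (11) below, which is independent of $\varpi$.*

(b) *Every solution with $Q>0$ is isomorphic to one of these. Two of them are isomorphic exactly when there is an equivalence of the words that identifies the forms $\varpi$.*

(c) *The solutions with $Q<0$ are the negatives of those in (a). Their metrics are complete on bounded domains in $H$.*

(d) *The solutions with $Q=0$ are, up to isomorphism, $r(\epsilon_k\otimes\epsilon_l)=i\varpi_{kl}\,\epsilon_k\otimes\epsilon_l$ with $\varpi$ real and skew. Their metrics are flat.*

## 3 Solutions from Schubert Cells

Fix a cominuscule word. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the Lie algebra $\mathfrak g(A)$ of the real symmetrizable matrix $A=(a_{ij})$, with generators $E_i,F_i$ [13, Chs.1–2]. It has a nondegenerate invariant form $(\cdot|\cdot)$, by which we identify $\mathfrak h$ with $\mathfrak h^*$. It also has an antilinear anti-involution with $E_i^*=F_i$ that fixes $\mathfrak h_{\mathbb R}$. Put $\langle u,u'\rangle=(u|u'^*)$.

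Choose $\Lambda\in\mathfrak h_{\mathbb R}$ with $(\Lambda|\alpha_i)=m_i$, and let $\mathfrak g=\bigoplus\mathfrak g_p$ be the grading by $\operatorname{ad}\Lambda$. With $s_i$ the reflection in $\alpha_i$, define
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad H_k=\mathfrak g_{\beta_1}\oplus\dots\oplus\mathfrak g_{\beta_k},\qquad H=H_n .$$

**Lemma 1.** *The $\beta_k$ are distinct positive roots of degree one, and $(\beta_k|\beta_l)\ge0$. Their root spaces are lines on which $\langle\cdot,\cdot\rangle$ is positive. The space $H$ is abelian, and each $H_k$ is stable under $(\mathfrak h+\mathfrak n_-)\cap\mathfrak g_0$.*

*Proof.* For integral $A$ these are standard properties of inversion sets. We give an argument that allows real entries.

Let $\mathfrak g^{(l)}$ be generated by $\mathfrak h$ and the $E_j,F_j$ with $j\in\{i_l,\dots,i_n\}$. For these $j$ the entry $a_{i_lj}$ is an integer, so the corresponding Serre relations hold, by the proof in [13, §3.3]. Hence $E_{i_l},F_{i_l}$ act locally nilpotently on $\mathfrak g^{(l)}$. It follows that $s_{i_l}$ lifts to an automorphism $T_l$ of $\mathfrak g^{(l)}$ preserving the form and $*$.

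Put $\Lambda_l=s_{i_l}\cdots s_{i_1}\Lambda$ and $\Phi_l=\{s_{i_l}\cdots s_{i_{k-1}}\alpha_{i_k}:k\ge l\}$. Equation (6) says that $(\Lambda_{k-1}|\alpha_{i_k})=1$. So $\Lambda_{l-1}$ takes the value one on $\Phi_l$.

We claim, by descending induction, that $\Phi_l$ consists of $n-l+1$ positive roots, and that
$$\mathfrak b^{(l)}=\mathfrak h\oplus\bigoplus_{\beta\in\Phi_l}\mathfrak g_\beta\oplus\bigoplus_{\gamma>0,\ \gamma\notin\Phi_l}\mathfrak g^{(l)}_{-\gamma}$$
is a subalgebra. Add to $\mathfrak b^{(l+1)}$ the negative root spaces of $\mathfrak g^{(l)}$ that are not in $\mathfrak g^{(l+1)}$. The result is a subalgebra. It contains $F_{i_l}$, because $(\Lambda_l|\alpha_{i_l})=-1$ gives $\alpha_{i_l}\notin\Phi_{l+1}$. Since $s_{i_l}$ permutes the other positive roots of $\mathfrak g^{(l)}$, its image under $T_l$ is $\mathfrak b^{(l)}$. This proves the claim. Also $\mathfrak g_{\beta_k}=\mathbb C\,T_1\cdots T_{k-1}E_{i_k}$ is a positive line.

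The subalgebra $\mathfrak b^{(l)}\cap\mathfrak n_+$ lies in degree one for $\Lambda_{l-1}$, so it is abelian. Its root vectors are thus killed by $E_{i_l}$ and have nonnegative weight for the corresponding $\mathfrak{sl}_2$. This gives $(\beta_l|\beta_k)\ge0$.

Finally $\mathfrak b^{(1)}$ contains $(\mathfrak h+\mathfrak n_-)\cap\mathfrak g_0$ and meets $\mathfrak g_1$ in $H$, so $H$ is stable. For $H_k$, apply the argument to the first $k$ letters and add the remaining negative root spaces of $\mathfrak g$ at the end. ∎

Extend $\varpi$ to an element of $\Lambda^2\mathfrak h_{\mathbb R}$. Using dual bases, form the standard $r$-matrix of $\mathfrak g_0$,
$$\hat r=\sum x^+\otimes x^-=\sum_{\alpha>0,\ (\Lambda|\alpha)=0}\ \sum_j x^j_\alpha\otimes x^j_{-\alpha}+\tfrac12\sum_j h_j\otimes h^j+i\varpi .$$
Only finitely many terms act nontrivially on a given element of $\mathfrak g_1\otimes\mathfrak g_1$. Let $r$ be the orthogonal compression of this action to $H\otimes H$. Then $r^*=r_{21}$.

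For $\eta,\eta'\in\mathfrak g_{-1}$ and $u,u'\in H$ we have
$$\big(\eta\otimes\eta'\,\big|\,(\hat r+\hat r_{21})(u\otimes u')\big)=([\eta,u]\,|\,[\eta',u']). \tag{7}$$
This is symmetric in $u,u'$, since $[u,u']=0$. Hence $\hat r(u\otimes u'-u'\otimes u)$ is a symmetric tensor. By Lemma 1 it lies in $\mathfrak g_1\otimes H$. Therefore
$$\hat r(\Lambda^2H)\subset S^2H, \tag{8}$$
and (2) holds.

We now obtain the Jacobi identity and the metric together, using the Iwasawa factorization that underlies the Bruhat Poisson structures [14]. Let $\rho$ be zero in positive degrees, the identity in negative degrees, and $\xi\mapsto\sum(x^+|\xi)x^-$ on $\mathfrak g_0$. Then $\mathfrak g$ is the direct sum of the real subalgebras $\mathfrak k=\{\xi:\xi^*=-\xi\}$ and $\mathfrak s=\{\rho(\xi):\xi^*=\xi\}$. The projection onto $\mathfrak s$ is $\xi\mapsto\rho(\xi+\xi^*)$.

For $x\in H$, factor $\exp x=kb$ accordingly, in formal power series in $x,\bar x$. Write $b=\exp(\eta+\eta_2+\cdots)\,b_0$, with $\eta\in\mathfrak g_{-1}$, $\eta_2\in\mathfrak g_{-2}$ and $b_0$ of degree zero. Define $z\in H$ and an $H$-valued one-form $e$ by
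$$\langle u,z\rangle=(\eta|u)\quad(u\in H),\qquad e=\operatorname{Ad}_{b_0}dx .$$
Since $H$ is abelian,
$$\Xi:=k^{-1}dk+db\,b^{-1}=\operatorname{Ad}_b dx=e+[\eta,e]+\big(\tfrac12[\eta,[\eta,e]]+[\eta_2,e]\big)+\cdots .$$

Now use $db\,b^{-1}=\rho(\Xi+\Xi^*)$. Its part of degree zero is
$$\gamma:=db_0\,b_0^{-1}=-\sum(\eta|[x^+,e])\,x^--\sum\langle[x^+,z],e\rangle\,x^- . \tag{9}$$
Its part of degree $-1$ is
$$d\eta+[\eta,\gamma]=e^*+\tfrac12[\eta,[\eta,e]]+[\eta_2,e].$$
Pair the latter with $u\in H$. The last term drops out because $[e,u]=0$. By (7), (8) and (9) we get
$$\langle u,dz\rangle=\langle u,e\rangle+\langle r(z\otimes u),e\otimes z\rangle+\tfrac12\langle r(e\otimes u-u\otimes e),z\otimes z\rangle . \tag{10}$$

Thus $z=x+\cdots$ is a formal coordinate system in which (3) holds. Moreover $de=[\gamma\wedge e]$, which is (4) by (8) and (9). So $r$ is a solution.

Let $\mathsf v$ be a unit lowest weight vector of the irreducible module with lowest weight $-\Lambda$, equipped with its contravariant Hermitian form. The line $\mathbb C\mathsf v$ is preserved by $\mathfrak g_{\le0}$. Hence $(\exp x)\mathsf v$ is proportional to $k\mathsf v$, and the part of $k^{-1}dk\,\mathsf v$ orthogonal to $\mathsf v$ is $e\mathsf v$. Its squared norm is $(\Lambda|[e,e^*])=\langle e,e\rangle$. The metric therefore has Kähler potential
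$$\log\big\langle(\exp x)\mathsf v,(\exp x)\mathsf v\big\rangle,\qquad x\in H. \tag{11}$$

This series begins with $|x|^2$ and has only terms of bidegree $(p,p)$. So the $x$ are Bochner's normal coordinates [15] of a real analytic metric, and the series converges. If all $a_{ij}$ and $m_i/\nu_i$ are integers, the module is integrable, and (11) gives the Fubini–Study metric on a translate of a Schubert cell.

## 4 Properties of the Poisson Pencil

In this section we show that $Q>0$ forces a triangular form, and we finish the proof of (a).

Let $t\pi_0+\pi_2$ be $i$ times the bracket (1). It is a real Poisson pencil. Put $\omega=\pi_0^{-1}$ and define $N$ by $\pi_2=N\pi_0$. The operator $N(z)$ is real linear, $\omega$-selfadjoint and quadratic in $z$. Its eigenvalues $\lambda_1,\dots,\lambda_n$ each occur twice, and the normalized Pfaffian of (1) is $\prod(t+\lambda_j)$. From (1),
$$\sigma:=\sum\lambda_j=r^{ad}_{ca}z_c\bar z_d,\qquad \operatorname{Re}\langle N(z)z,z\rangle=Q(z).$$

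We use three standard facts about such pencils [16].

- The forms $\omega_k=\omega(N^k\cdot,\cdot)$ are closed.
- One has $d\sigma\circ N=\frac12d\sum\lambda_j^2$.
- A simple eigenvalue satisfies $d\lambda_j\circ N=\lambda_jd\lambda_j$.

For a real polynomial $g(\lambda)=\lambda g_1(\lambda)$, let $X_g$ be the vector field $\frac12g_1(N(z))z$. These fields are master symmetries in the sense of Oevel [17]. As $\omega_k$ is closed and homogeneous of degree $2k+2$, Cartan's formula gives $L_{X_g}\omega_l=(k+l+1)\omega_{k+l}$ for $g=\lambda^{k+1}$. Consequently, for all $g$,
$$L_{X_g}N=g(N),\qquad \operatorname{div}X_g=\sum_jg'(\lambda_j). \tag{12}$$
Along the flow the eigenvalues obey $\dot\lambda=g(\lambda)$.

Put $\Psi_z(g)=X_g|z|^2=\operatorname{Re}\langle g_1(N)z,z\rangle$, so that $\Psi_z(\lambda)=|z|^2$ and $\Psi_z(\lambda^2)=Q(z)$. This depends only on finite jets of $g$ on the set $\Sigma=\{0,\lambda_1,\dots,\lambda_n\}$, so it makes sense for germs vanishing at $0$.

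The form $d|z|^2\circ N^k$ is a multiple of the contraction of $\omega_k$ with the rotation field $iz$, which preserves $\omega_k$. It is therefore closed, and homogeneity gives $d\Psi(h)=d|z|^2\circ h'(N)$. Hence
$$X_g\Psi(h)=\Psi(gh'). \tag{13}$$

**Lemma 2.** *Let $\psi_\tau$, $0\le\tau\le1$, be a smooth family of germs along $\Sigma$ of injective holomorphic maps that commute with conjugation and fix $0$, with $\psi_0=\mathrm{id}$. Then some point $z'$ has eigenvalues $\psi_1(\lambda_j)$ and satisfies $\Psi_{z'}(h)=\Psi_z(h\circ\psi_1)$ for all $h$.*

*Proof.* By Hermite interpolation, choose a smooth family of real polynomials $g_\tau$ with $g_\tau\circ\psi_\tau=\dot\psi_\tau$ to high order on $\Sigma$. Follow the integral curve $z_\tau$ of $X_{g_\tau}$ from $z$. Its eigenvalues are $\psi_\tau(\lambda_j)$, and $\Psi_{z_\tau}(h\circ\psi_\tau^{-1})$ is constant by (13). In particular $|z_\tau|^2=\Psi_z(\psi_\tau)$ is bounded, so the curve exists up to $\tau=1$. ∎

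**Lemma 3.** *One has $Q>0$ if and only if $\sigma$ is positive definite. In that case all $\lambda_j$ are real and nonnegative.*

*Proof.* All eigenvalues at a point $z'$ are bounded by a constant times $|z'|^2$. We apply Lemma 2 with germs that are the identity near the points of $\Sigma$ not mentioned.

Suppose $\lambda$ is a nonreal eigenvalue. Translate neighbourhoods of $\lambda,\bar\lambda$ by a large real number $c$, avoiding the other eigenvalues on the way. Then $|z'|^2=|z|^2+\kappa c$ for a constant $\kappa$. This cannot dominate a positive multiple of $|\lambda+c|$ for both signs of $c$. So the eigenvalues are real.

Assume $Q>0$. If the least eigenvalue is negative, translate it by $c\to-\infty$. Then $\kappa<0$, and $Q(z')=\kappa c^2+O(|c|)$ becomes negative, which is impossible. If all eigenvalues vanish at some $z\neq0$, take $\psi_1=\lambda+c\lambda^2$. Then $|z'|^2=|z|^2+cQ(z)$ for every real $c$, which is also impossible. Hence $\sigma>0$.

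Conversely assume $\sigma>0$. Translating a negative least eigenvalue towards $-\infty$ would make $\sigma$ negative, so all $\lambda_j\ge0$. Take $\psi_1=\lambda+c\lambda^2$ near all of $\Sigma$, and let $c\to+\infty$. Then $|z|^2+cQ(z)$ dominates a positive multiple of $c\max\lambda_j^2$, so $Q(z)>0$. ∎

**Lemma 4.** *If $Q>0$, there is a unit vector $\epsilon$ such that $N(\epsilon)$ is a positive multiple of the orthogonal projection onto $\mathbb C\epsilon$.*

*Proof.* Let $\lambda_1$ be the largest eigenvalue, and let $\mu$ be its least multiplicity over $z\ne0$. The multiplicity equals $\mu$ on an open cone, and $\lambda_1$ is smooth there. Let $Y$ be the hypersurface $\lambda_1=1$ in this cone, with the measure $\mathrm{vol}/d\lambda_1$. For $0\le\delta<1$, let $K_\delta\subset Y$ be the set where the other $n-\mu$ eigenvalues are at most $\delta$. It is compact because $\sigma$ is definite.

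If $g(1)=0$ and $g<0$ on $(0,1)$, the forward flow of $X_g$ preserves $Y$ and each $K_\delta$, and drives the other eigenvalues to zero. So $K_\delta$ has positive measure for $\delta>0$, and $K_0$ is not empty. By (12), the divergence on $Y$ is $\sum_jg'(\lambda_j)-g'(1)$.

For $g=\lambda^2(\lambda-1)$ this divergence is $\mu-1+O(\delta)$ on $K_\delta$. A flow that maps $K_\delta$ into itself cannot increase its measure. Hence $\mu=1$.

For $g=\lambda(\lambda-1)$, the flow at time $\tau$ maps $K_{1/2}$ onto $K_\delta$ with $\delta=(1+e^\tau)^{-1}$. The divergence is $\sum_{j\ge2}(2\lambda_j-1)$, and these $\lambda_j$ decay exponentially. Therefore
$$\operatorname{meas}K_\delta=O(\delta^{\,n-1}). \tag{14}$$

Take $z\in K_0$. The smooth function $\sigma'=\sigma-\lambda_1\ge0$ vanishes at $z$, and $\{\sigma'\le\delta\}\cap Y\subset K_\delta$. Suppose its Hessian on the $(2n-2)$-dimensional manifold $Y/U(1)$ were degenerate at $z$. Then the sublevel set would contain a box with $2n-3$ sides of order $\delta^{1/2}$ and one side of order $\delta^{1/3}$. This contradicts (14). So the kernel of the Hessian of $\sigma'$ on $H$ is exactly $\mathbb Cz$.

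Now $d\sigma'\circ N=\frac12d\sum_{j\ge2}\lambda_j^2$. The sum on the right lies between $0$ and $\sigma'^2$, so it vanishes to fourth order at $z$. Differentiating at $z$ shows that the image of $N(z)$ lies in the kernel of the Hessian, that is, in $\mathbb Cz$. Since $N(z)$ is $\omega$-selfadjoint and has the eigenvalue $1$, it is the orthogonal projection onto $\mathbb Cz$. Take $\epsilon=z/|z|$. ∎

Let $R_k=\mathbb C[t,z_1,\bar z_1,\dots,z_k,\bar z_k]$, with $t$ central. We call a solution *triangular* if each $R_k$ is a Poisson subalgebra and
$$\{z_k,\varphi\}=z_k\theta_k(\varphi)+\delta_k(\varphi)\quad(\varphi\in R_{k-1}),\qquad \{z_k,\bar z_k\}\in\mathbb R_{>0}\,|z_k|^2+R_{k-1}, \tag{15}$$
where $\theta_k,\delta_k$ are derivations of $R_{k-1}$.

**Proposition 1.** *A solution with $Q>0$ is triangular in some orthonormal basis.*

*Proof.* Take for $\epsilon_n$ the vector of Lemma 4, with eigenvalue $\nu>0$. Write $u=z_n$ and $w=(z_1,\dots,z_{n-1})$, and set $t=0$. The lemma says that, for $i,j<n$,
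$$r^{in}_{nn}=r^{ni}_{nn}=r^{in}_{nj}=0,$$
and that $C_{ij}=r^{ij}_{nn}$ is symmetric. The ideal generated by $w,\bar w$ is a Poisson ideal. Put $\Theta_{ij}=r^{ni}_{nj}$. Modulo the square of this ideal,
$$
\begin{aligned}
\{u,\bar u\}&\equiv\nu u\bar u,&\{u,w\}&\equiv-u\Theta w,\\
\{u,\bar w\}&\equiv u\Theta^T\bar w+\bar u\bar Cw,\qquad&\{\bar u,w\}&\equiv-\bar u\Theta^*w-uC\bar w .
\end{aligned}
$$
The coefficient of $u\bar uw$ in the Jacobi identity for $u,\bar u,w$ gives $[\Theta^*,\Theta]=C\bar C$. Taking the trace shows that $C=0$. So $\Theta$ is normal, and we may take it diagonal, with entries $\Theta_i$.

With $K^{ik}_j=r^{ik}_{nj}$ we have
$$\{w_i,\bar w_j\}\equiv\sum_k\big(K^{ik}_j\,u\bar w_k+\overline{K^{jk}_i}\,\bar uw_k\big).$$
The Jacobi identity for $u,w_i,\bar w_j$ reads $\{u,\{w_i,\bar w_j\}\}\equiv(\Theta_j-\Theta_i)u\{w_i,\bar w_j\}$. Take the coefficients of $u^2\bar w_k$ and of $u\bar uw_k$, exchanging $i$ and $j$ in the second. They give
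$$K^{ik}_j(\Theta_i+\Theta_k-\Theta_j)=0,\qquad \overline{K^{ik}_j}\,(\Theta_i+\Theta_k-\Theta_j-\nu)=0 .$$
Since $\nu\ne0$, we get $K=0$. By (1) and (2), $R_{n-1}$ is then a subalgebra and (15) holds for $k=n$. The solution on $R_{n-1}$ again has $Q>0$, and induction finishes the proof. ∎

We return to the solutions of Sec.3, with unit vectors $\epsilon_k\in\mathfrak g_{\beta_k}$. By Lemma 1 and $r^*=r_{21}$, the entry $r^{ab}_{cd}$ vanishes unless $a\ge c$, $b\le d$ and $\beta_a+\beta_b=\beta_c+\beta_d$. Together with (2), this shows that they are triangular and that, without summation,
$$r^{kl}_{kl}=\tfrac12(\beta_k|\beta_l)+i\varpi(\beta_k,\beta_l),\qquad r^{kl}_{lk}=\begin{cases}(\beta_k|\beta_l)&k>l,\\0&k<l.\end{cases} \tag{16}$$
So $\sigma$ is diagonal, with entries $\nu_{i_l}+\sum_{k>l}(\beta_k|\beta_l)>0$. Lemma 3 gives $Q>0$, and (a) is proved.

## 5 Triangular Solutions

We will now read off a cominuscule word from the factorization of the Pfaffian. Following prime elements through successive extensions is the method of Goodearl and Yakimov [9]. The splitting into rank one factors parallels Lu's coordinates on Schubert cells [18].

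Give $z,\bar z,t$ the degrees $1,1,2$ and the charges $1,-1,0$. Conjugation fixes $t$, and $|\varphi|^2$ means $\varphi\bar\varphi$. Let $\mathrm{Pf}_k$ be the Pfaffian of the bracket on $R_k$, normalized to be monic in $t$. Complex powers of polynomials monic in $t$ are understood near $t=1$, $z=0$. The notation $\{\log v,\varphi\}$ means $\{v,\varphi\}/v$.

**Lemma 5.** *Suppose $\mathrm{Pf}_k$ is a product of distinct irreducible real polynomials*
$$\Delta_j=t^{d_j}+t^{d_j-1}\langle S_jz,z\rangle+\cdots .$$
*Then $\{\log\Delta_j,\cdot\}$ is the linear derivation $z\mapsto-S_jz$, $\bar z\mapsto S_j^T\bar z$. Every Poisson derivation of $R_k$ that is linear in $z,\bar z$ and kills $t$ is a linear combination of these.*

*Proof.* A Hamiltonian vector field multiplies the Pfaffian, and hence each irreducible factor, by a polynomial. So $\{\log\Delta_j,z_a\}$ is a polynomial of degree one, and the highest power of $t$ identifies it.

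Under the inverse of the Poisson tensor, a derivation as in the statement becomes a one-form in $dz,d\bar z$. This form is closed for fixed $t$, has at most simple poles along the $\Delta_j$, and has coefficients of degree $-1$. A closed form with simple poles is logarithmic, with residues that are locally constant for fixed $t$. The residues also have degree zero, so they are constants $\kappa_j$. Subtracting $\sum\kappa_jd\log\Delta_j$ leaves a form with polynomial coefficients of degree $-1$, which is zero. ∎

Given a word and polynomials $y_1,\dots,y_n$, we use the following notation. The previous position with the colour of $l$ is $l^-$, and $y_{l^-}=1$ if there is none. The polynomial $y$ at the last position $\le l$ of colour $j$ is $\Delta_j^{(l)}$, again $1$ if there is none.

**Proposition 2.** *A triangular solution determines a cominuscule word and polynomials $y_l\in R_l$ with the following properties.*

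(i) *Each $y_l$ is real, irreducible, homogeneous, of charge zero, and involves $z_l$ and $\bar z_l$. It is monic in $t$, of degree equal to the number of occurrences of $i_l$ up to position $l$. Moreover $\mathrm{Pf}_l=\prod_j\Delta_j^{(l)}$.*

(ii) *There is $v_l=z_l-g_l/y_{l^-}$ of charge one, with $g_l\in R_{l-1}$, such that*
$$y_l=y_{l^-}\big(h_l+\nu_{i_l}|v_l|^2\big),\qquad h_l=t^{m_{i_l}}\prod_j\big(\Delta_j^{(l-1)}\big)^{-a_{ji_l}}. \tag{17}$$

(iii) *There is a product $D_l$ of complex powers of $t$ and the $\Delta_j^{(l-1)}$, with $t|D_l|^2=h_l$, such that $\zeta_l=v_l/D_l$ commutes with $R_{l-1}$ and*
$$\{\zeta_l,\bar\zeta_l\}=q_l:=t+\nu_{i_l}|\zeta_l|^2 .$$

*Proof.* Assume the statement for $R=R_{n-1}$. Write $\Delta_j=\Delta_j^{(n-1)}$, and let $d_j$ be its degree in $t$.

By (17), $q_l=ty_l/(y_{l^-}h_l)$. So, modulo $\log t$, the $\log v_l,\log y_l$ span the same space as the $\log\zeta_l,\log q_l$. On this space the bracket is constant and nondegenerate: its only nonzero values on the second basis are
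$$\{\log\zeta_l,\log q_l\}=\nu_{i_l}. \tag{18}$$
In particular the $y_l$ commute, and so do the Hermitian matrices $S_j$.

**Step 1: splitting off the last variable.** Put $u=z_n$, $\theta=\theta_n$, $\delta=\delta_n$, and let $\nu>0$ be the coefficient of $|u|^2$ in $\{u,\bar u\}$. Write $w$ for the other variables. The Jacobi identity says that $\theta$ is a Poisson derivation and that
$$\delta\{\varphi,\varphi'\}=\{\delta\varphi,\varphi'\}+\{\varphi,\delta\varphi'\}+\theta(\varphi)\delta(\varphi')-\delta(\varphi)\theta(\varphi').$$
By Lemma 5, $\theta=\{\log D,\cdot\}$ with $D=\prod(\Delta_j/t^{d_j})^{\kappa_j}$. The displayed identity then says that $D^{-1}\delta$ is a Poisson derivation. Near $w=0$ the bracket is symplectic, so
$$\delta=D\{f/D,\cdot\}$$
for a germ $f$ vanishing to third order at $w=0$.

Put $v=u-f$ and $\zeta=v/D$. Then $\zeta$ commutes with $R$. So $\{\zeta,\bar\zeta\}$ depends only on $t,\zeta,\bar\zeta$, and evaluation at $w=0$ gives $\{\zeta,\bar\zeta\}=t+\nu|\zeta|^2$. With $h=t|D|^2$ it follows that
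$$\{v,\bar v\}=h+\nu|v|^2,\qquad \mathrm{Pf}_n=\mathrm{Pf}_{n-1}\,(h+\nu|v|^2). \tag{19}$$

Substitute $u=v+f$ into $\{u,\bar u\}\in\nu|u|^2+R$ and compare the coefficients of $\bar v$. We find
$$\nu f=\{f,\log\bar D\}=\delta(\log\bar D). \tag{20}$$
Thus $f\in\mathrm{Pf}_{n-1}^{-1}R$, and $f$ has degree one and charge one. By (19), $h$ is rational and has no pole along $t=0$. Hence
$$h=t^m\prod_j\Delta_j^{b_j},\qquad b_j=2\operatorname{Re}\kappa_j\in\mathbb Z,\qquad m\ge0,\qquad m+\sum_jb_jd_j=1. \tag{21}$$

**Step 2: the case $f=0$.** Here $u$ commutes with each $\Delta_j$, so $\Delta_j$ divides all its brackets in $R_n$. It therefore divides $\mathrm{Pf}_n$, and (19) at $u=0$ gives $b_j\ge0$.

Give position $n$ a new colour $i$, with $\nu_i=\nu$, $m_i=m$ and $a_{ji}=-b_j$. Then (21) is (6), and $y_n=h+\nu|u|^2$ has the required properties.

**Step 3: the poles of $f$.** From now on $f\ne0$. Decompose $f$ into joint eigenvectors $f'$ of the commuting derivations $\{\cdot,\log\Delta_j\}$, with eigenvalues $\chi_j$. These derivations preserve $R$, its bracket and $D$. So each $\delta'=D\{f'/D,\cdot\}$ preserves $R$.

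A nonzero $f'$ has degree one and vanishes to third order, so it has a pole, say along $\Delta_i$. Since $\delta'(\Delta_j)=\chi_jf'\Delta_j$ is a polynomial, $\chi_j=0$ for $j\ne i$. Then (20) gives
$$\nu=\bar\kappa_i\chi_i. \tag{22}$$
It follows that each component has exactly one pole, and that different components have different poles.

Fix one component, $f'=g/\Delta_i$ with $g\in R$. By (19), $h+\nu|f|^2$ has at most a simple pole along $\Delta_i$. Therefore
$$b_i=-2,\qquad \nu g\bar g\equiv-\Delta_i^2h\pmod{\Delta_i}. \tag{23}$$

**Step 4: the residue is a monomial.** Let $k$ be the last position of colour $i$, so that $\Delta_i=y_k$. Let $\mathcal T$ be the ring generated by $t$, the $\Delta_j$, the $v_l^{\pm1}$, and the $y_l^{\pm1}$ for those $y_l$ that are not among the $\Delta_j$. Solving (ii) successively for $z_l,\bar z_l$ shows that $R\subset\mathcal T$. In particular $t,v_l,y_l$ are algebraically independent.

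Let $\mathcal O$ be the local ring of $R$ at $(\Delta_i)$. The $y_l$ with $l\ne k$ are units in it. So are the $v_l$. Indeed, the numerator $y_{l^-}z_l-g_l$ does not involve $\bar z_k$ if $l\le k$, and has leading coefficient prime to $y_k$ if $l>k$. Thus $R\subset\mathcal T\subset\mathcal O$, and $\mathcal O$ is the localization of $\mathcal T$ at $(y_k)$.

The ring $\mathcal T/(y_k)$ is a polynomial ring with some variables inverted. By (23), $g\bar g$ is a monomial in it. So $g$ is congruent to a constant times a monomial. Call this $G$, and let $n_l$ be the exponent of $v_l$ in $G$.

Put $M=G/(\Delta_iD)$. For $\varphi\in\mathcal O$ we have $G\{\log M,\varphi\}\equiv\Delta_i\delta'(\varphi)\equiv0$ modulo $\Delta_i$. As the brackets of logarithms are constants,
$$\{\log M,\log v_l\}=0,\qquad\{\log M,\log y_l\}=\chi_i\delta_{lk}. \tag{24}$$

The exponent of $y_k$ in $q_l$ is $0$ for $l<k$, $1$ for $l=k$, and $a_{ii_l}$ for $l>k$. Write $n_k=-p$. From (18), (24) and $\nu_ia_{ij}=\nu_ja_{ji}$ we get
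$$\chi_i=-p\nu_i,\qquad n_l=0\quad(l<k),\qquad n_l=-p\,a_{i_li}\quad(l>k).$$
Since $\operatorname{Re}\kappa_i=-1$, (22) gives $\nu=p\nu_i$. So $p$ is a positive integer. Since $g$ has charge one,
$$-p\sum_{k<l<n}a_{i_li}=p+1. \tag{25}$$

**Step 5: counting degrees.** Modulo $y_k$, equation (17) makes $\bar v_k$ a constant times $h_k/v_k$. If $l>k$ and $n_l\neq0$, then $y_k$ divides $h_l$, so $\bar v_l$ is a constant times $y_l/(y_{l^-}v_l)$. Hence, apart from a constant and powers of the $v_l$, the ratio of the monomials $\bar g$ and $g$ is
$$h_k^{-p}\prod_{j\ne i}\big(\Delta_j/\Delta_j^{(k)}\big)^{-pa_{ji}} .$$

The exponents of $t$ in $g$ and $\bar g$ therefore differ by $pm_i$. Those of $\Delta_j$ differ by $p|a_{ji}|$, whether or not $j$ occurs after position $k$. All these exponents are nonnegative, because $g,\bar g\in\mathcal T$. By (23) their sums are $m$ and $b_j$. So
$$m\ge pm_i,\qquad b_j\ge-pa_{ji}\quad(j\neq i).$$
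Now use (21), then (6) at position $k$, and then (25):
$$2d_i+1=m+\sum_{j\ne i}b_jd_j\ \ge\ p\Big(m_i-\sum_{j\ne i}a_{ji}d_j\Big)=p(2d_i-1)+p+1=2pd_i+1 .$$
This forces $p=1$ and equality throughout. Thus
$$\nu=\nu_i,\qquad m=m_i,\qquad b_j=-a_{ji}.$$

In particular $b_j\ge0$ for $j\ne i$. By (23), $f$ has no other pole, and $f=g/\Delta_i$.

Give position $n$ the colour $i$. Then (21) is (6). The function $y_n=\Delta_i(h+\nu|v|^2)$ is a polynomial by (23). It is irreducible as a polynomial in $u,\bar u$ over the fraction field of $R$, since $h\ne0$. Its coefficients have no common factor, since $\Delta_i$ does not divide $g$. The remaining properties follow from Step 1. ∎

We next compute the diagonal entries of $r$. We claim that $S_j$ is diagonal, with $l$-th entry equal to $\nu_j$ times the coefficient of $\alpha_j$ in
$$s_{i_n}\cdots s_{i_{l+1}}\alpha_{i_l}=-s_{i_n}\cdots s_{i_1}\beta_l. \tag{26}$$
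By (17), adding a letter $i=i_n$ changes only $S_i$. It adds $-\sum_ja_{ji}S_j$ and a new last entry $\nu_i$. This is exactly the effect of $s_i$ on (26), which proves the claim by induction.

The $l$-th entry of $-\sum_ja_{ji}S_j$ is therefore $(\beta_n|\beta_l)$. Since the matrix $\Theta$ of $\theta$ is $\sum\kappa_jS_j$, we obtain for every triangular solution
$$2\operatorname{Re}r^{kl}_{kl}=(\beta_k|\beta_l). \tag{27}$$

This Gram matrix determines the word up to renaming colours. Indeed $\alpha_{i_k}=s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k$, a formula used for the same purpose in [10]. So all $(\alpha_{i_k}|\alpha_{i_l})$ are known, and $i_k=i_l$ exactly when this number is positive. The $m_i$ follow from (6).

Call a position *initial* if it is the first of its colour. The $\beta_k$ at the initial positions form a basis of the span of the $\alpha_i$.

**Proposition 3.** *Up to phases of the $z_k$, a triangular solution is determined by its word and by the numbers $\operatorname{Im}r^{kl}_{kl}$ with $k,l$ initial.*

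*Proof.* We argue by induction. By Step 1, the brackets involving $u=z_n$ are determined by $\nu$, $D$ and $f$.

If $n$ is initial, then $f=0$. By (26), the matrix $\sum\kappa_jS_j$ is determined by its entries at the earlier initial positions $l$. These are the given numbers $r^{nl}_{nl}$, so $D$ is determined.

If $n$ is not initial, the word determines $h$ and the exponents $n_l$. Then (23) determines the other exponents of $G$ and the modulus of its constant. Since (18) is nondegenerate, (24) determines the exponents of the $y_l$ in $M$, and hence determines $D$. The polynomial $g$ is known modulo $\Delta_i$, up to a phase. So $f$ is known up to this phase and a polynomial of degree one. That polynomial is fixed because $f$ vanishes to third order, and the phase is absorbed in $u$. ∎

We can now prove (b). A solution with $Q>0$ is triangular by Proposition 1, and has a word by Proposition 2. Choose $\varpi$ with $\varpi(\beta_k,\beta_l)=\operatorname{Im}r^{kl}_{kl}$ for initial $k,l$. The solution built in Sec.3 from this word and $\varpi$ is triangular. By (16) and (27), Proposition 2 assigns to it the same word. By Proposition 3 the two solutions are isomorphic.

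It remains to decide when two solutions of Sec.3 are isomorphic. By Lemma 5 the infinitesimal automorphisms are spanned by the $S_j$. By (26) and Lemma 1, these have distinct joint eigenvalues on the coordinate axes. An isomorphism therefore permutes the axes.

By (16), the permutation preserves the Gram matrix, the form $\varpi$, and the relative order of any two nonorthogonal $\beta$'s. So it is a product of exchanges of adjacent orthogonal $\beta$'s. Since $(\beta_k|\beta_{k+1})=-(\alpha_{i_k}|\alpha_{i_{k+1}})$, these are exchanges of adjacent orthogonal letters. Conversely, such exchanges change neither $H$ nor $r$. This completes the proof of (b).

## 6 Other Curvatures and Low Dimensions

The substitution $r\to-r$ preserves solutions and changes the sign of $Q$. If $r$ has $Q>0$, the Pfaffian of $-r$ at $t=1$ is $\prod(1-\lambda_j)$. It is positive on the domain $B=\{\lambda_1<1\}$ and vanishes on its boundary. The domain is bounded by Lemma 3.

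The unitary frame dual to $e_a$ has polynomial coefficients, and its derivatives of $\log\mathrm{Pf}$ are polynomials. Both are bounded on $B$. So along a curve of finite length in the Kähler metric, the Euclidean length is finite and $\log\mathrm{Pf}$ stays bounded. The curve therefore converges inside $B$. This proves (c).

If $Q=0$, then (2) gives $r_{21}=-r$, so that $ir\in\Lambda^2\mathfrak u(H)$. The operator
$$W=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$$
is then skew-Hermitian and anticommutes with the flip of the first two factors. The cubic terms of the Jacobi identity for $z_a,z_b,\bar z_c$ say that its block $S^2H\otimes H\to\Lambda^2H\otimes H$ vanishes. Taking adjoints gives $W=0$.

By [19], $ir$ is then the inverse of a nondegenerate two-cocycle on a subalgebra of $\mathfrak u(H)$. This subalgebra is reductive. A two-cocycle pairs its semisimple part trivially with its centre, and is degenerate on any nonzero semisimple part by Whitehead's lemma. So the subalgebra is abelian and $r$ is diagonal.

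Conversely, such an $r$ adds to the constant bracket a constant bivector in commuting rotations, so it is a solution. The connection (5) is diagonal, with entries $-i\sum_k\varpi_{kl}\,d|z_k|^2$, and is therefore flat. This proves (d) and completes the proof of the Theorem.

For $n=1$ the bracket is $\{z,\bar z\}=1+\nu|z|^2$. The three signs of $\nu$ give the three metrics of [1].

For $n=2$ and $Q>0$ there is the product of two spheres, and one further family:
$$
\begin{aligned}
\{z_1,\bar z_1\}&=1+\nu_1|z_1|^2,&\{z_2,\bar z_2\}&=1+\nu_1|z_1|^2+\nu_2|z_2|^2,\\
\{z_2,\bar z_1\}&=\Theta z_2\bar z_1,&\{z_2,z_1\}&=-\Theta z_2z_1,\qquad 2\operatorname{Re}\Theta=\nu_1 .
\end{aligned}
$$
This is the classical limit of the multiparameter algebra of [5]. For $\nu_1=\nu_2$ the metric is that of $\mathbb{CP}^2$, and for $\nu_1=2\nu_2$ it is that of a quadric cone. The curvature operator on $S^2H$ has eigenvalues $2\nu_1,2\nu_1,2\nu_2$. For a Hermitian symmetric surface it is either scalar or singular. So the metric is not locally symmetric unless $\nu_1=\nu_2$.

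In any dimension, the words without repeated letters are the rooted forests, with an arbitrary weight $\nu_i>0$ at each vertex. For $n=3$ there are four such forests and one more word, $(1,2,1)$ with $a_{12}=-1$ and $a_{21}=-2$. It gives the three-dimensional quadric.

The compact Hermitian symmetric spaces arise when $A$ is of finite type and $H=\mathfrak g_1$. Young diagrams give the Schubert varieties of Grassmannians.

## 7 Conclusion

In higher dimensions the sphere of [1] is replaced by the cominuscule Schubert cells, and the disk by the domains obtained from them by changing the sign of $r$. The Hermitian symmetric spaces are only a small part of this list. The torus symmetry, the ordering of the variables and the Kac–Moody root system all follow from the Jacobi identity and the sign of the curvature at one point.

We have not classified the solutions for which $Q$ is nonzero but not definite, nor the algebras whose torsion has no zero. We have also not treated quantization. It would be interesting to know whether the same heaps classify the quadratic deformations of the canonical commutation relations at finite $q$.
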